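\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\title{Irreducibility of the $abc$-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $a=b+c$ be a triple of coprime positive integers. The trinomial
$bx^{a}-ax^{b}+c$ has a double root at $1$. Is the remaining factor
irreducible over $\Q$? Borisov conjectured in 1998 that it always is, and
proved this for a set of triples of density one. We prove it for all but
finitely many triples. We also show that, for each $j$, the $j$-th derivative
of $1+x+\dots+x^{n}$ is irreducible for all large $n$. The main difficulty
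comes from high prime powers dividing the exponents. We overcome it by treating
the exponent as a $p$-adic variable, an idea reminiscent of the work of Mangoubi
and Weller Weiser on Legendre functions.
\end{abstract}

\section{Introduction}

\subsection{Background}

Let $b,c$ be coprime positive integers with $a=b+c\geq3$. The
\emph{$abc$-polynomial}
\[
g_{b,c}(x)=\frac{bx^{a}-ax^{b}+c}{(x-1)^{2}}\in\Z[x]
\]
has degree $a-2$, and only primes dividing $abc$ divide its discriminant.
The question of how it factors has come up in several forms.

The earliest concerns $g_{n,1}$, which is the derivative of
\[
f_{n}(x)=1+x+\dots+x^{n}.
\]
Filaseta conjectured in 1986 that $f_{n}'$ is irreducible for all $n\geq2$, and
Lam extended the conjecture to the higher derivatives. Borisov, Filaseta, Lam
and Trifonov \cite{BFLT} showed that $f_{n}'$ is reducible for at most
$O(X^{1/3+\varepsilon})$ values of $n\leq X$. For fixed $j$ they showed that
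$f_{n}^{(j)}$ is reducible for at most $o(X)$ values.

Second, Borisov \cite{Bor} introduced the full two-parameter family in
connection with the $abc$ conjecture. He proved irreducibility for a set of
triples of density one.

Third, a similar family arises from the equation $\tan nx=n\tan x$ in Gutkin's
work on billiards and floating bodies \cite{Gut}. There the question is whether
two members of the family can have a nontrivial common root.

Last, the corresponding questions for Legendre polynomials have recently been
answered. Deng \cite{Deng} proved Stieltjes' irreducibility conjecture by
comparing real and $p$-adic estimates of a resultant, and Nguyen-Dang \cite{ND}
determined the Galois groups. Kadets and Mangoubi \cite{KM} studied common
roots by $2$-adic interpolation in the degree, developing the method of
\cite{MW}.

Our purpose is to replace the infinite exceptional sets allowed in
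\cite{Bor,BFLT} for $g_{b,c}$ and $f_n^{(j)}$ by finite ones.

\subsection{Results and Methods}

\subsubsection{Main Result}

Borisov's conjecture is the following.

\begin{conjecture}\label{conj}
Every $abc$-polynomial is irreducible over $\Q$.
\end{conjecture}

We prove it with at most finitely many exceptions.

\begin{thm}\label{main}
There is an effectively computable constant $a_{0}$ such that $g_{b,c}$ is
irreducible over $\Q$ for all coprime $b,c\geq1$ with $b+c\geq a_{0}$.
\end{thm}

Nothing is assumed about the ratio $b/c$ or the factorization of $abc$. We have
not computed $a_{0}$. The value the proof would give appears far too large for
a direct check, so the finitely many triples with $a<a_{0}$ are not decided
here.

\begin{rem*}
If $g_{b,c}(\alpha)=0$ and $y=b\alpha^{c}/a$, then $\alpha^{b}=c/(a(1-y))$.
Hence $\Q(y)=\Q(\alpha)$ and $B(y)=1$, where
$B(y)=a^{a}b^{-b}c^{-c}y^{b}(1-y)^{c}$ is Belyi's polynomial. So for
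$a\geq a_{0}$ the $a-2$ unramified points of $B^{-1}(1)$ form one Galois orbit.
\end{rem*}

\subsubsection{Method}

Mangoubi and Weller Weiser \cite{MW} first rewrite a Legendre function so that
its coefficients are dyadic integers. They then fix the argument and let the
degree vary, lifting a congruence one binary digit at a time. We take two loosely
similar steps at every prime $p\mid abc$.

Suppose that $p^{e}$ exactly divides $m\in\{a,b,c\}$. In the first step we
write the equation of a root $\alpha$ as $\alpha^{m}=1+p^{e}u(\alpha)$, with
$u$ integral at $p$, and expand it near a root of unity. Most roots turn out to
be so ramified that each contributes nearly $p^{e}$ to the discriminant of the
factor containing it. This would make the discriminant of a proper factor
larger than its complex roots allow. Such a comparison goes back to
\cite{Bor}, and is related to the one in \cite{Deng}.

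When $e>1$, however, some roots contribute only about $p$, and a factor might
consist mostly of these. The second step, which is the new one, rules this out.
We fix $\alpha$ and vary the exponent. At a weakly ramified root the congruence
$\alpha^{m}\equiv1\pmod{p^{e}}$ is lifted from a congruence
$\alpha^{m/p^{k}}\equiv1\pmod{p^{e-k}}$. The number $\alpha^{m/p^{k}}-1$ has
small height, so few conjugates of $\alpha$ can satisfy the latter. The total
loss over all primes is $o(\log a)$ (Proposition~\ref{global}).

\subsubsection{Secondary Results}

The same proposition proves the conjectures of Filaseta and Lam in large
degree.

\begin{thm}\label{lam}
For every $j\geq1$ there is $n_{0}(j)$ such that $f_{n}^{(j)}$ is irreducible
over $\Q$ for all $n\geq n_{0}(j)$.
\end{thm}

A much shorter argument, in which a root determines the degree modulo a high
prime power, gives the statement conjectured in \cite{Gut}. Here there are no
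exceptions.

\begin{thm}\label{gutkin}
For each $x\in(0,\pi/2)$ there is at most one integer $n\geq2$ with
$\tan nx=n\tan x$.
\end{thm}

Our conventions on the valuations $v_{p}$ and the height $h$ are collected in
\S\ref{aux}.

\section{Step 1: Transformation near a root of unity}\label{step1}

Let $\alpha\neq0$ be algebraic, let $A$ be the set of its conjugates over $\Q$,
and let $D=|A|$. Fix a prime $p$ and write $v=v_{p}$. A \emph{$p$-relation} for
$\alpha$ is an identity
\begin{equation}\label{rel}
\alpha^{m}=1+p^{s}u(\alpha),\qquad u\in\Z_{(p)}[x,x^{-1}],\qquad
1\leq s\leq e:=v(m),
\end{equation}
where $m$ and $s$ are positive integers and $\alpha^{m}\neq1$. It holds for
every $\beta\in A$. We put $r=e-s$.

\begin{notation}
If $\beta\in A$ is a $p$-adic unit, we set
\[
G_{p}(\beta)=\sum_{\substack{\beta'\in A\setminus\{\beta\}\\ v(\beta')=0}}
v(\beta-\beta'),\qquad \mu_{p}(\beta)=\min\{1,v(u(\beta))\}.
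\]
We denote by $\sigma_{p}$ the proportion of elements of $A$ which are not
$p$-adic units.
\end{notation}

Write such a unit as $\beta=\zeta(1+t)$, where $\zeta$ is a root of unity of
order prime to $p$ and $v(t)>0$. By (\ref{rel}) we have $\zeta^{m}=1$, and
therefore $t\neq0$.

\begin{lem}\label{types}
One of the following holds.
\begin{enumerate}
\item[(i)] $v(t)\geq p^{-r-1}$ and $G_{p}(\beta)+\mu_{p}(\beta)\geq1-\frac1p$.
\item[(ii)] For some integer $i$ with $r<i<e$ we have
$v(t)=\frac{1}{p^{i}(p-1)}$ and $G_{p}(\beta)\geq i+1-r-\frac{1}{p-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The field $K=\Q_{p}(\zeta)$ is unramified, so $t$ has at least $1/v(t)$
conjugates over $K$. They all have valuation $v(t)$, and each conjugate $t'$
gives a unit $\zeta(1+t')\in A$. In particular
\begin{equation}\label{trivial}
G_{p}(\beta)\geq\max\{0,1-v(t)\}.
\end{equation}

The number $t$ is a zero of
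\[
\Phi(T)=(1+T)^{m}-1-p^{s}u(\zeta(1+T))\in\mathcal O_{K}[[T]].
\]
For $1\leq l\leq p^{e}$ we have $v\left(\binom{m}{l}\right)=e-v(l)$. Hence, for
$0\leq l\leq p^{e}$, the coefficient of $T^{l}$ in $\Phi$ has valuation
$e-v(l)$ if $l>0$ and $v(l)>r$, and at least $s$ otherwise. By Weierstrass
preparation, $\Phi$ is a unit times a monic polynomial of degree $p^{e}$.

Its Newton polygon has a side from $(p^{i},e-i)$ to $(p^{i+1},e-i-1)$ for each
$i$ with $r+1\leq i<e$ if $p$ is odd, and with $r+2\leq i<e$ if $p=2$. We call
these the outer sides. The zeros belonging to no outer side have valuation at
least $p^{-r-1}$, with equality if $u(\zeta)$ is a unit.

Suppose that $t$ belongs to no outer side. If $u(\zeta)$ is a unit, then
$v(t)\leq1/p$. Otherwise $p\mid u(\zeta)$, and so
$\mu_{p}(\beta)\geq\min\{1,v(t)\}$. In both cases (\ref{trivial}) gives (i).

Suppose that $t$ belongs to the outer side with index $i$. This side carries
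exactly $1/v(t)=p^{i}(p-1)$ zeros, so they are simple and all conjugate to $t$.
Summing over all the other zeros of $\Phi$, with multiplicity, gives
\[
\sum_{t'\neq t}v(t-t')=v(\Phi'(t))\geq s.
\]
The $p^{i}$ zeros of larger valuation contribute $p^{i}v(t)=\frac1{p-1}$ to
this sum. Each of the $e-1-i$ later sides contributes $1$. The conjugates of
$t$ therefore contribute at least $s-\frac1{p-1}-(e-1-i)$, which gives (ii).
\end{proof}

\section{Step 2: Varying the exponent}

\subsection{A single prime}

We keep the notation of \S\ref{step1}. The next proposition says that when
$G_p(\beta)$ is small, $\beta$ satisfies a congruence with a smaller exponent.

\begin{prop}\label{local}
Let $\beta\in A$ be a $p$-adic unit. Then
$G_{p}(\beta)+\mu_{p}(\beta)\geq1-\frac1{p-1}$, and for $1\leq k\leq e$,
\[
G_{p}(\beta)+\mu_{p}(\beta)+v\big(\beta^{m/p^{k}}-1\big)\geq s-k+1-\frac{1}{p-1}.
\]
\end{prop}

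\begin{proof}
The first inequality is immediate from Lemma \ref{types}. So is the second if
$k\geq s$, or if case (ii) holds with $i\geq e-k$. In the remaining cases it
suffices to prove
\begin{equation}\label{descent}
v\big(\beta^{m/p^{k}}-1\big)\geq s-k.
\end{equation}
The order of $\zeta$ is prime to $p$, so $\beta^{m/p^{k}}=(1+t)^{m/p^{k}}$.

In case (i) with $k<s$ we have $e-k\geq r+1$. Lemma \ref{powers} gives
$v((1+t)^{p^{r+1}}-1)\geq1$, and each further $p$-th power raises this
valuation by at least $1$. The left side of (\ref{descent}) is thus at least
$1+(e-k-r-1)=s-k$.

In case (ii) with $i<e-k$, put $y=(1+t)^{p^{i+1}}$. Lemma \ref{powers} gives
$v(y-1)\geq\frac{p}{p-1}$, and then $v(y^{l}-1)=v(y-1)+v(l)$ for all $l\geq1$.
Both $\beta^{m}$ and $\beta^{m/p^{k}}$ are powers of $y$. Hence
\[
v\big(\beta^{m/p^{k}}-1\big)=v(\beta^{m}-1)-k\geq s-k.\qedhere
\]
\end{proof}

\subsection{Summing over the primes}

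\begin{prop}\label{global}
Fix $C\geq1$. Let $M$ be large and $L=\log M$. Suppose that
$h(\alpha)\leq CL/M$. Let $\mathcal P$ be a set of primes whose product is at
most $M^{C}$. Suppose that for each $p\in\mathcal P$ there is a $p$-relation
(\ref{rel}) with $m=m_{p}\leq M$ and $s=s_{p}$. Then
\[
\frac1D\sum_{p\in\mathcal P}\log p
\sum_{\substack{\beta\in A\\ v_{p}(\beta)=0}}\big(G_{p}(\beta)+\mu_{p}(\beta)\big)
\geq\sum_{p\in\mathcal P}(1-\sigma_{p})s_{p}\log p
-O\Big(\frac{L\log\log L}{\log L}\Big).
\]
The implied constant is effective and depends only on $C$.
\end{prop}

\begin{proof}
Fix $p\in\mathcal P$ and $k\geq1$. If $k\leq e$, then $\alpha^{m/p^{k}}-1$ is
nonzero and has height at most $CL/p^{k}+\log2$. We sum the second inequality
of Proposition \ref{local} over the units $\beta$ and apply (\ref{liouville}).
This shows that the term of $p$ on the left is at least
\[
(1-\sigma_{p})s_{p}\log p-E_{p},\qquad E_{p}=(k-1)\log p+\frac{CL}{p^{k}}+2.
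\]
If $k>e$, the same bound follows from the first inequality of Proposition
\ref{local}, since $s_{p}\leq e$. So we are free to choose $k$.

Put $P=L/\log L$. For $p\leq P$ take the least $k$ with $p^{k}\geq L$. Then
$E_{p}=O(\log L)$, and there are $O(L/\log^{2}L)$ such primes.

For $p>P$ take $k=1$. The bound on the product gives
$|\mathcal P|=O(L/\log L)$. By Mertens' theorem these primes contribute at most
\[
(C+2)|\mathcal P|+CL\sum_{P<p\leq L}\frac1p
=O\Big(\frac{L\log\log L}{\log L}\Big).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}: The discriminant of a factor}\label{disc}

The substitution $x\mapsto1/x$ exchanges $b$ and $c$, so we assume $b<c$.
Suppose that $g_{b,c}$ is reducible. Then it has a root $\alpha$ of degree
$D\leq a/2$. We put
\[
L=\log a,\qquad\rho=\frac bc<1,\qquad\tau=\frac Dc\leq\frac{1+\rho}{2}.
\]
All error terms below are effective and uniform in $b$ and $c$ as $a\to\infty$.

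Since $g_{b,c}(1)=abc/2$, we have $\alpha\neq1$. The equation for $\alpha$ reads
$b(\alpha^{a}-1)=a(\alpha^{b}-1)$, so we may define
\begin{equation}\label{lambda}
\lambda(\alpha)=\frac{\alpha^{a}-1}{a}=\frac{\alpha^{b}-1}{b}
=\frac{\alpha^{b}(\alpha^{c}-1)}{c}.
\end{equation}
This number is nonzero because $\gcd(a,b)=1$.

\subsection{The roots which are not units}

Let $e_{p}=v_{p}(abc)$ and $w_{p}=e_{p}\log p$. The Newton polygon of
$bx^{a}-ax^{b}+c$ shows that $\sigma_{p}=0$ unless $p\mid bc$. Together with
(\ref{lambda}) it gives, for a non-unit $\beta\in A$,
\begin{align*}
v_{p}(\beta)&=e_{p}/b, & v_{p}(\lambda(\beta))&=0 &&\text{if }p\mid c,\\
v_{p}(\beta)&=-e_{p}/c, & v_{p}(\lambda(\beta))&=-(1+\rho)e_{p} &&\text{if }p\mid b.
\end{align*}
If $\beta$ is a unit at a prime $p$, then
\begin{equation}\label{nearone}
v_{p}(\lambda(\beta))=v_{p}(\beta-1).
\end{equation}
Indeed, two of the numbers $a,b,c$ are prime to $p$, and for both of them
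$v_{p}(\beta^{m}-1)=v_{p}(\lambda(\beta))$. As they are coprime, this valuation
is positive only if $v_{p}(\beta-1)>0$, and then it equals $v_{p}(\beta-1)$.

Lemma \ref{complex} and the valuations above give
\begin{equation}\label{height}
h(\alpha)\leq\frac{\log(2a/b)}{c}+\frac{\log b}{c}\leq\frac{4L}{a}.
\end{equation}
In particular $h(\alpha-1)=O(1)$, so (\ref{nearone}) and (\ref{liouville}) give
\begin{equation}\label{small}
\frac1D\sum_{p}\log p\sum_{\substack{\beta\in A\\ v_{p}(\beta)=0}}
v_{p}(\lambda(\beta))=O(1).
\end{equation}

Set
\[
S_{b}=\sum_{p\mid b}\sigma_{p}w_{p}\leq\log b,\qquad
S_{c}=\sum_{p\mid c}\sigma_{p}w_{p}\leq\log c.
\]
The product formula for $\prod_{\beta\in A}\beta$ shows that the mean of
$\log|\beta|$ over $A$ is $S_{c}/b-S_{b}/c$. By Lemma \ref{complex},
\begin{equation}\label{Sc}
-2\leq S_{c}-\rho S_{b}\leq\rho\log(2a/b),\qquad\text{so that}\qquad
S_{c}\leq\rho\log(2a).
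\end{equation}
In the same way, using (\ref{small}), the mean of $\log|\lambda(\beta)|$ is
$-(1+\rho)S_{b}+O(1)$. By Lemma \ref{complex} again,
\begin{equation}\label{Sb}
(1+\rho)S_{b}\leq\tfrac32L+O(1).
\end{equation}

\subsection{Comparing the two estimates}

\begin{prop}\label{ineq}
We have
\[
(\log c-S_{c})+(\log b-S_{b})+\frac{\tau}{\rho}\sum_{p\mid c}\sigma_{p}^{2}w_{p}
+\tau\sum_{p\mid b}(1-\sigma_{p})^{2}w_{p}\leq\tau L+o(L).
\]
\end{prop}

\begin{proof}
Let $\Delta=\prod(\beta-\beta')$, the product over ordered pairs of distinct
elements of $A$. It is a nonzero rational number, so
$\log|\Delta|=\sum_{p}v_{p}(\Delta)\log p$. Lemmas \ref{complex} and
\ref{hadamard} give
\begin{equation}\label{upper}
\frac1D\log|\Delta|\leq L+\tau\log(2a/b).
\end{equation}

For $p\nmid abc$ we have $v_{p}(\Delta)\geq0$. For $p$ dividing $a$, $b$ or $c$
we use, respectively,
\[
\alpha^{a}=1+\tfrac ab(\alpha^{b}-1),\qquad
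\alpha^{b}=1+\tfrac ba(\alpha^{a}-1),\qquad
\alpha^{c}=1+\tfrac cb(1-\alpha^{-b}).
\]
These are $p$-relations with $s_{p}=e_{p}$ and
$\mu_{p}(\beta)\leq v_{p}(\lambda(\beta))$. We apply Proposition \ref{global}
with $M=a$, using (\ref{height}) and (\ref{small}). It follows that pairs of
units contribute at least
\[
\sum_{p\mid abc}(1-\sigma_{p})w_{p}-o(L)=L+(\log b-S_{b})+(\log c-S_{c})-o(L)
\]
to $\frac1D\log|\Delta|$.

If $p\mid c$, the difference of two non-units has valuation at least $e_{p}/b$,
and the difference of a unit and a non-unit has valuation $0$. These pairs
contribute at least
\[
\sum_{p\mid c}\frac{\sigma_{p}(\sigma_{p}D-1)}{b}w_{p}
=\frac{\tau}{\rho}\sum_{p\mid c}\sigma_{p}^{2}w_{p}-\frac{S_{c}}{b},
\]
and $S_{c}/b=O(1)$ by (\ref{Sc}).

If $p\mid b$, at most $(1-(1-\sigma_{p})^{2})D^{2}$ pairs involve a non-unit,
and each such difference has valuation at least $-e_{p}/c$. These pairs
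contribute at least
\[
-\tau\log b+\tau\sum_{p\mid b}(1-\sigma_{p})^{2}w_{p}.
\]
Adding the three contributions and comparing with (\ref{upper}) proves the
proposition.
\end{proof}

\section{Proof of Theorem \ref{main}: The case of $b\leq c/4$}

Here $\rho\leq\frac14$ and $\tau\leq\frac58$. All four terms on the left in
Proposition \ref{ineq} are nonnegative. By (\ref{Sc}) and $c>a/2$, the first is
at least $\frac34L-O(1)$. Hence $\frac34L\leq\frac58L+o(L)$, which is false for
large $a$.

\section{Proof of Theorem \ref{main}: The case of $b>c/4$}

Here $\log b$ and $\log c$ are both $L+O(1)$. Put $\sigma=S_{b}/L\in[0,1]$.
By (\ref{Sc}) we have $S_{c}=\rho\sigma L+O(1)$. The Cauchy--Schwarz inequality
gives
\[
\sum_{p\mid c}\sigma_{p}^{2}w_{p}\geq\frac{S_{c}^{2}}{L},\qquad
\sum_{p\mid b}(1-\sigma_{p})^{2}w_{p}\geq\frac{(\log b-S_{b})^{2}}{L}.
\]
Dividing the inequality of Proposition \ref{ineq} by $L$, we obtain
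\[
(1-\rho\sigma)+(1-\sigma)+\tau\rho\sigma^{2}+\tau(1-\sigma)^{2}-\tau\leq o(1).
\]
The left side equals
\[
\big(2-(1+\rho)\sigma\big)(1-\tau\sigma).
\]
By (\ref{Sb}) we have $(1+\rho)\sigma\leq\frac32+o(1)$, and hence
$\tau\sigma\leq\frac34+o(1)$. So the product is at least $\frac18-o(1)$. This is
a contradiction for large $a$, and Theorem \ref{main} is proved.\qed

\section{Derivatives of $1+x+\dots+x^{n}$}

\begin{proof}[Proof of Theorem \ref{lam}]
Let $N=n+1$ and $L=\log N$. Implied constants may depend on $j$. Put
$F=(x-1)^{j+1}f_{n}^{(j)}$ and $\kappa=N(N-1)\cdots(N-j)$. Differentiating
$(x-1)f_{n}=x^{N}-1$ a total of $j+1$ times gives
$F'=\kappa x^{N-j-1}(x-1)^{j}$. Since $F(1)=0$,
\begin{equation}\label{F}
F(x)=\kappa\sum_{l=0}^{j}(-1)^{l}\binom jl\frac{x^{N-l}-1}{N-l}.
\end{equation}

Suppose that $f_{n}^{(j)}$ has a root $\alpha$ of degree $D\leq(N-j)/2$. The
coefficients of $f_{n}^{(j)}/j!$ are strictly increasing integers, starting
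with $1$. Hence $1/\alpha$ is an algebraic integer, and $|\beta|<1$ for all
$\beta\in A$ by the Enestr\"om--Kakeya theorem. Since $|F(0)|=j!$, formula
(\ref{F}) gives $1\leq(2N)^{j}|\beta|^{N-j}$. Thus $0<h(\alpha)=O(L/N)$. By
Lemma \ref{hadamard}, the nonzero integer
$\Delta=\prod_{\beta\neq\beta'}(1/\beta-1/\beta')$ satisfies
\begin{equation}\label{upper2}
\frac1D\log|\Delta|\leq L+\frac j2\log(2N).
\end{equation}

For $p\mid\kappa$ choose $i\in\{0,\dots,j\}$ maximizing $e=v_{p}(N-i)$, and let
$m=N-i$. By (\ref{F}),
\[
\alpha^{m}=1+mW(\alpha),\qquad
W(x)=-\binom ji^{-1}\sum_{l\neq i}(-1)^{l-i}\binom jl\frac{x^{N-l}-1}{N-l}.
\]
For $l\neq i$ we have $v_{p}(N-l)\leq v_{p}(i-l)$. So this is a $p$-relation
with $s_{p}=e-2v_{p}(j!)$, provided that $s_{p}\geq1$. Let $\mathcal P$ be the
set of primes for which this holds. Then
\[
\sum_{p\in\mathcal P}s_{p}\log p=(j+1)L-O(1).
\]

We next bound the terms $\sigma_{p}$ and $\mu_{p}$ in Proposition \ref{global}.
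A non-unit $\beta\in A$ has $v_{p}(\beta)<0$. The relation then gives
$mv_{p}(\beta)\geq s_{p}+Nv_{p}(\beta)$, so that $-v_{p}(\beta)\geq s_{p}/j$.
Hence $\sum_{p}\sigma_{p}s_{p}\log p\leq jh(\alpha)=O(1)$.

If $p>j$ and $\beta$ is a unit, then $\beta^{m}\equiv1\pmod p$. It follows that
$W(\beta)\equiv W_{i}(\beta)\pmod p$, where $W_{i}$ is obtained from $W$ by
replacing $N$ with $i$. The $W_{i}$ are finitely many nonzero Laurent
polynomials, independent of $n$. Since $h(\alpha)$ is positive and tends to $0$,
we have $W_{i}(\alpha)\neq0$ for large $n$, and $h(W_{i}(\alpha))=O(1)$. By
(\ref{liouville}) the terms $\mu_{p}$ with $p>j$ contribute $O(1)$. So do those
with $p\leq j$, because $\mu_{p}\leq1$.

For units we have $v_{p}(1/\beta-1/\beta')=v_{p}(\beta-\beta')$, and all other
factors of $\Delta$ are integral. Proposition \ref{global} now gives
$\frac1D\log|\Delta|\geq(j+1)L-o(L)$. This contradicts (\ref{upper2}) for large
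$n$.
\end{proof}

\section{Gutkin's equations}

\begin{proof}[Proof of Theorem \ref{gutkin}]
Suppose that $x$ solves the equation for both $m$ and $n$, where $2\leq m<n$.
Put $z=e^{2ix}\neq\pm1$. The equation for $n$ becomes
\begin{equation}\label{tan}
(z^{n}-1)(z+1)=n(z-1)(z^{n}+1).
\end{equation}
This equation has degree $n+1$ and a triple root at $1$. Its other $n-2$ roots
come from the critical points of $\sin n\theta/\sin\theta$ in $(0,\pi)$, so they
lie on the unit circle. The same holds for $m$. Hence $2\leq\deg z\leq m-2$, so
$m\geq4$ and $n\geq5$.

The number $z$ is not an algebraic integer (compare \cite{Cyr}). Otherwise
$(z-1)(z^{n}+1)$ would be an algebraic integer with all conjugates of modulus
at most $4/n<1$. It would then vanish, and (\ref{tan}) would force $z=\pm1$.
Therefore $h(z)\geq\frac{\log2}{m-2}$. Since $1/z=\bar z$ is a conjugate of $z$,
there are also a prime $p$ and an extension $v$ of the $p$-adic valuation with
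$v(z)>0$.

Put $q_{n}=\frac{n-1}{n+1}$. Equation (\ref{tan}) can be written as
\[
q_{n}-z=\frac{z^{n}(z^{2}-1)}{1-z^{n+1}}.
\]
Thus $v(q_{n}-z)=nv(z)$, and $v(z)=v(q_{n})$ is a positive integer. The same
holds for $m$, so
\[
v\Big(\frac{2(n-m)}{(n+1)(m+1)}\Big)=v(q_{n}-q_{m})\geq m.
\]
If $p=2$ then $n$ is odd, because $v(q_n)>0$. In all cases $p^{m}\mid n-m$, and
so $n>2^{m}\geq16$.

On the other hand, $z^{n}=\frac{(n+1)z-(n-1)}{(n+1)-(n-1)z}$ gives
$nh(z)\leq h(z)+\log(2n)$. With $y=\log_{2}n>m$ we obtain
\[
2^{y}-1\leq(m-2)(y+1)<y^{2}-1,
\]
which is false for $y\geq4$.
\end{proof}

\section{Auxiliary Lemmas and Notation}\label{aux}

\paragraph{Valuations and heights.}
We regard $\overline{\Q}$ as a subfield of $\mathbb C$. For each prime $p$ we
fix an embedding into $\overline{\Q}_{p}$, and we normalize the resulting
valuation by $v_{p}(p)=1$. The absolute logarithmic height of $\alpha$ is
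\[
h(\alpha)=\frac1D\sum_{\beta\in A}\Big(\max\{0,\log|\beta|\}
+\sum_{p}\max\{0,-v_{p}(\beta)\}\log p\Big).
\]
We use the standard facts \cite[Ch.~1]{BG} that $h(\xi^{l})=|l|h(\xi)$ for
$l\in\Z$, that $h(\xi-1)\leq h(\xi)+\log2$, and that
$h(R(\xi))=O_{R}(h(\xi)+1)$ for a fixed $R\in\Q[x,x^{-1}]$. If $R(\alpha)\neq0$,
the identity $h(1/R(\alpha))=h(R(\alpha))$ gives Liouville's inequality
\begin{equation}\label{liouville}
\frac1D\sum_{p}\log p\sum_{\beta\in A}\max\{0,v_{p}(R(\beta))\}\leq h(R(\alpha)).
\end{equation}

\begin{lem}\label{powers}
Let $\delta=v_{p}(y-1)>0$. Then $v_{p}(y^{p}-1)\geq\min\{p\delta,1+\delta\}$. If
$\delta>\frac1{p-1}$, then $v_{p}(y^{l}-1)=\delta+v_{p}(l)$ for all $l\geq1$.
\end{lem}

\begin{proof}
Expand $(1+(y-1))^{p}-1$. This gives the first claim. If $\delta>\frac1{p-1}$,
the term $p(y-1)$ has strictly smaller valuation than the others. Raising $y$
to a power prime to $p$ does not change $v_{p}(y-1)$.
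\end{proof}

\begin{lem}\label{complex}
Let $b<c$ and $a\geq16$. Every complex root $\beta$ of $g_{b,c}$ satisfies
\[
-2\leq c\log|\beta|\leq\log(2a/b),\qquad|\lambda(\beta)|\geq a^{-3/2}.
\]
\end{lem}

\begin{proof}
If $|\beta|\geq1$, then $b|\beta|^{a}\leq a|\beta|^{b}+c\leq2a|\beta|^{b}$. If
$|\beta|\leq1$, then $c\leq(a+b)|\beta|^{b}$, and so
$b\log|\beta|\geq-\log(1+2b/c)\geq-2b/c$.

For the last inequality write $\lambda=\lambda(\beta)\neq0$. We may assume that
$a|\lambda|\leq\frac14$. Put
\[
\eta=\frac{\log(1+b\lambda)}{b}-\frac{\log(1+a\lambda)}{a}
=\frac{c\lambda^{2}}{2}+\sum_{l\geq3}(-1)^{l}\frac{a^{l-1}-b^{l-1}}{l}\lambda^{l}.
\]
The sum over $l\geq3$ has modulus at most $a|\lambda|^{2}/9$, and $c>a/2$. Hence
$0<|\eta|\leq a|\lambda|^{2}$. By (\ref{lambda}) we have
$1+b\lambda=\beta^{b}$ and $1+a\lambda=\beta^{a}$, so $\exp(ab\eta)=1$. Thus
$|\eta|\geq2\pi/(ab)$, and $|\lambda|^{2}\geq a^{-3}$.
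\end{proof}

\begin{lem}\label{hadamard}
If $z_{1},\dots,z_{D}\in\mathbb C$ have modulus at most $R$, then
$\prod_{i\neq l}|z_{i}-z_{l}|\leq D^{D}R^{D(D-1)}$.
\end{lem}

\begin{proof}
Apply Hadamard's inequality to the Vandermonde matrix of the numbers $z_{i}/R$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine Geometry},
Cambridge University Press, 2006.

\bibitem{Bor} A. Borisov, On some polynomials allegedly related to the $abc$
conjecture, \emph{Acta Arith.} 84 (1998), 109--128.

\bibitem{BFLT} A. Borisov, M. Filaseta, T. Y. Lam and O. Trifonov, Classes of
polynomials having only one non-cyclotomic irreducible factor,
\emph{Acta Arith.} 90 (1999), 121--153.

\bibitem{Cyr} V. Cyr, A number theoretic question arising in the geometry of
plane curves and in billiard dynamics, \emph{Proc. Amer. Math. Soc.} 140
(2012), 3035--3040.

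\bibitem{Deng} Z. Deng, A proof of the irreducibility conjecture for Legendre
polynomials, arXiv:2609.22336.

\bibitem{Gut} E. Gutkin, Capillary floating and the billiard ball problem,
\emph{J. Math. Fluid Mech.} 14 (2012), 363--382.

\bibitem{KM} B. Kadets and D. Mangoubi, Root sharing and $2$-adic interpolation
for Legendre polynomials, arXiv:2611.09312.

\bibitem{MW} D. Mangoubi and A. Weller Weiser, Harmonic functions vanishing on
a cone, arXiv preprint, 2017.

\bibitem{ND} K.-H. Nguyen-Dang, Arithmetic of Jacobi polynomials,
arXiv:2611.35364.

\end{thebibliography}
\end{document}
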